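\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of partial regularity under $p(x)$ growth]{A short proof of partial regularity for higher order functionals with $p(x)$ growth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short direct proof of Habermann's theorem that a minimizer of a quasiconvex functional $\int_\Omega f(x,\delta u,D^mu)\,dx$ with $p(x)$ growth has H\"older continuous derivatives of order $m$ on an open set of full measure. The decay of the excess follows by integrating a pointwise inequality for one explicit test function. The proof uses no higher integrability, Ekeland principle, Caccioppoli inequality or blow--up. If $f$ is $\alpha$--H\"older continuous in its first two variables, we obtain the exponent $\alpha/2$.
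\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the partial regularity of minimizers of
\begin{equation*}
 \cF[w,\Omega]=\int_\Omega f\big(x,\delta w(x),D^mw(x)\big)\,dx .
\end{equation*}
Here $\Omega\subset\bR^n$ is a bounded domain, $w$ takes values in $\bR^N$, and $m\ge1$. The derivative $D^mw$ lies in the space $\bR^{\cN}$ of symmetric $m$--linear maps from $\bR^n$ to $\bR^N$, and $\delta w=(w,Dw,\dots,D^{m-1}w)\in\bR^{\cM}$. The integrand $f(x,\xi,z)$ is strictly quasiconvex in $z$ and grows like $|z|^{p(x)}$.

A map $u\in W^{m,1}_{loc}(\Omega;\bR^N)$ is a \emph{local minimizer} of $\cF$ if $|D^mu|^{p(\cdot)}\in L^1_{loc}(\Omega)$ and
\begin{equation}\label{min}
 \cF[u,\spt\phi]\le\cF[u-\phi,\spt\phi]
\end{equation}
whenever $\phi\in W^{m,1}_0(\Omega;\bR^N)$ has compact support in $\Omega$ and $|D^m\phi|^{p(\cdot)}$ is integrable.

Partial regularity under quasiconvexity goes back to Evans \cite{Evans}. Acerbi \& Fusco \cite{AF} proved it without growth conditions on the second derivatives of $f$, and Acerbi \& Mingione \cite{AM} treated integrands $f(x,Du)$ with $p(x)$ growth. The theorem for $\cF$ is due to Habermann \cite{Hab}. His proof combines three higher integrability lemmas, Ekeland's principle and a blow--up argument.

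Several more direct approaches are known. For $f(x,Du)$, Habermann \& Zatorska--Goldstein \cite{HZ} replace the blow--up by a Caccioppoli inequality and $\cA$--harmonic approximation, keeping higher integrability and Ekeland's principle. For autonomous integrands, B\"arlin, Gmeineder, Irving \& Kristensen \cite{BGIK} derive the harmonic approximation from linear $L^p$ theory and combine it with a Caccioppoli inequality; see Irving \cite{Irving} for autonomous problems of higher order. In the related double phase setting, Jeong \& Ok \cite{JO} avoid Ekeland's principle, but use Caccioppoli inequalities, Gehring's lemma and harmonic approximation. Schmidt \cite{Schmidt} avoids Gehring's lemma for convex integrands of standard growth.

Our proof rests on two lemmas, neither of which mentions minimizers.
\begin{enumerate}[(1)]
\item Up to a small error, the quasiconvexity inequality survives if one discards the set where $|D^m\phi|$ exceeds a fixed level $K$ (Lemma \ref{lem:trunc}). So the variables $(x,\xi)$ need only be frozen for bounded $z$, where this is trivial. For large $z$ the growth condition suffices.
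\item If the excess of $D^mu$ with respect to a constant $A$ is small, then $D^mu=A+a+e+D^m\phi$ on a smaller ball. Here $a$ is uniformly small and solves the linearized system, $e$ carries a small fraction of the excess, and $\phi$ has zero boundary values (Lemma \ref{lem:comp}).
\end{enumerate}
Testing \eqref{min} with this $\phi$ shows that $D^m\phi$, too, carries only a small fraction of the excess, and the excess decay follows. This is the only use of minimality. No Euler--Lagrange system is derived, and the cases $p<2$ and $p\ge2$ are treated together. Apart from elementary real analysis, we quote only Mikhlin's multiplier theorem, the $L^2$ theory of linear systems with constant coefficients, and Campanato's criterion.

The individual devices have a history. Truncating a gradient and projecting back onto gradients is the method of the decomposition lemmas in \cite{FMP,Kristensen,FM}; see also \cite{CC}. Lemma \ref{lem:trunc} is a quantitative variant, with the level selected by averaging as for Lipschitz truncations \cite{DMS}. Mollified minimizers were used in regularity proofs by Schoen \& Simon \cite{SS} and Anzellotti \& Giaquinta \cite{AG}. Gluing on an annulus of small energy is De Giorgi's slicing argument, and the gain of integrability by smoothing on such an annulus appears in Fonseca \& Mal\'y \cite{FMaly}. Evans \& Gariepy \cite{EG} dispensed with the Caccioppoli inequality by means of a blow--up, and the splitting of the energy in \eqref{taylor} is a pointwise form of the one used for blow--up sequences in \cite{AM,Hab}. Freezing at a point of least growth is also standard, see for instance \cite{JO}. Our contribution is to combine these devices into a single comparison that needs no higher integrability.

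\section{Notations and Setting}

Let $p:\Omega\to(1,\infty)$ be continuous, and let $0<\mu\le1\le L$ and $\alpha\in(0,1]$. The integrand $f:\Omega\times\bR^{\cM}\times\bR^{\cN}\to\bR$ is of class $C^2$ with respect to $z$, that is, $D_z^2f$ exists and is continuous on $\Omega\times\bR^{\cM}\times\bR^{\cN}$. For all $(x,\xi,z)$ we require the growth condition
\begin{equation}\label{growth}
 L^{-1}(\mu^2+|z|^2)^{p(x)/2}\le f(x,\xi,z)\le L(\mu^2+|z|^2)^{p(x)/2}
\end{equation}
and the strict quasiconvexity
\begin{equation}\label{qc}
 \int\big[f(x,\xi,z+D^m\phi(y))-f(x,\xi,z)\big]\,dy
 \ge\frac1L\int\big(\mu^2+|z|^2+|D^m\phi|^2\big)^{\frac{p(x)-2}{2}}|D^m\phi|^2\,dy
\end{equation}
for $\phi\in C_c^\infty((0,1)^n;\bR^N)$. By translation and dilation, \eqref{qc} then holds for all $\phi\in C_c^\infty(\bR^n;\bR^N)$. Finally, we assume that for every $\Omega'\Subset\Omega$ and $T>0$ there is a constant $L'$ with
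\begin{equation}\label{hoelder}
 |f(x,\xi,z)-f(x',\xi',z)|\le L'\big(|x-x'|+|\xi-\xi'|\big)^\alpha
\end{equation}
for $x,x'\in\Omega'$, $\xi,\xi'\in\bR^{\cM}$ and $|z|\le T$.

\begin{theorem}\label{main}
Under these assumptions, let $u$ be a local minimizer of $\cF$. Then there is an open set $\Omega_0\subset\Omega$ with $|\Omega\setminus\Omega_0|=0$ such that $D^mu\in C^{0,\alpha/2}_{loc}(\Omega_0;\bR^{\cN})$.
\hfill$\blacksquare$
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{Hab}. With $s=\mu^2+|z|^2$, the continuity assumptions there are $|p(x)-p(x')|\le\omega_1(|x-x'|)$ and
\begin{align*}
 |f(x,\xi,z)-f(x',\xi,z)|&\le L\,\omega_1(|x-x'|)\big(s^{p(x)/2}+s^{p(x')/2}\big)(1+|\log s|),\\
 |f(x,\xi,z)-f(x,\xi',z)|&\le L\,\omega_2(|\xi-\xi'|)\,s^{p(x)/2},
\end{align*}
where $\omega_1(r)+\omega_2(r)\le Lr^\alpha$ for $r\le1$. They imply \eqref{hoelder} when $|x-x'|+|\xi-\xi'|\le1$. Otherwise \eqref{hoelder} follows from \eqref{growth}.

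The continuity of $D_z^2f$ in all variables is the sense in which the $C^2$ hypothesis is used in \cite{Hab} (Step 2 of the proof of Lemma 4.2 there). The remark at the end of this paper shows that the theorem would be false if one asked only that each single function $f(x,\xi,\cdot)$ be $C^2$.
\hfill$\blacksquare$
\end{remark}

\subsubsection*{Remarks on the notation}
We write $B(x_0,R)$ for open balls, $B_R=B(0,R)$, and $(g)_{x_0,R}=\fint_{B(x_0,R)}g\,dx$ for mean values. Integrals without a domain are taken over $\bR^n$. Constants $c$ may change from line to line and may always depend on $n,N,m$ and on the numbers $\gamma_1,\gamma_2$ below. Dependence on one of the parameters $\sigma,\eps,\theta$ is always shown by a subscript.

\section{Basic tools and preliminary results}

\subsection{General assumptions}
Since $p$ is continuous, each point of $\Omega$ lies in a ball $O\Subset\Omega$ for which there are numbers $1<\gamma_1<\gamma_2$ with
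\begin{equation}\label{local}
 \gamma_1\le p\le\gamma_2\ \text{ on }\overline O,\qquad \frac1{\gamma_1}-\frac1{\gamma_2}<\frac1n .
\end{equation}
We work in such a ball. For $q\in[\gamma_1,\gamma_2]$ and a scalar or vector $z$, put
\begin{equation*}
 E_q(z)=\begin{cases}|z|^2&\text{if }|z|\le1,\\ |z|^q&\text{if }|z|>1,\end{cases}
 \qquad\text{and}\qquad E(z)=E_{p(x)}(z).
\end{equation*}
The point $x$ will be clear from the context. The quotient $E_q(t)/t$ is increasing in $t>0$, and
\begin{equation*}
 E_q(y+z)\le c\,(E_q(y)+E_q(z)),\qquad E_q(z)\le|z|+|z|^{\gamma_2}.
\end{equation*}
Separating the sets $\{|Z|\le1\}$ and $\{|Z|>1\}$, we also see that
\begin{equation}\label{L1}
 \fint_BE(Z)\,dx\le\lambda^2\quad\Longrightarrow\quad\fint_B|Z|\,dx\le\lambda+\lambda^2 .
\end{equation}

\subsection{Three classical results}\label{sec:classical}

\subsubsection*{Multipliers}
A Fourier multiplier whose symbol is smooth on $\bR^n\setminus\{0\}$ and homogeneous of degree zero is bounded on $L^r(\bR^n)$ for $1<r<\infty$ \cite[Chapter IV, \S3]{Stein}.

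\subsubsection*{Linear systems}
Call a symmetric bilinear form $\cA$ on $\bR^{\cN}$ \emph{$\Lambda$--elliptic} if $|\cA|\le\Lambda$ and $\int\cA(D^m\phi,D^m\phi)\,dx\ge\Lambda^{-1}\int|D^m\phi|^2\,dx$ for all $\phi\in C_c^\infty(\bR^n;\bR^N)$. Let $\frac12\le\rho\le1$ and $g\in C^\infty(\overline{B_\rho};\bR^N)$. Then there is a unique $h\in g+W^{m,2}_0(B_\rho;\bR^N)$ with
\begin{equation}\label{dirichlet}
 \int_{B_\rho}\cA(D^mh,D^m\phi)\,dx=0\qquad\text{for all }\phi\in C_c^\infty(B_\rho;\bR^N).
\end{equation}
It is smooth and satisfies, with $c=c(\Lambda)$,
\begin{align}
 \|D^mh\|_{L^2(B_\rho)}+\sup_{B_{1/4}}\big(|D^mh|+|D^{m+1}h|\big)&\le c\,\|D^mg\|_{L^2(B_\rho)},\label{interior}\\
 \sup_{B_\rho}|D^mh|&\le c\,\|D^mg\|_{W^{m+n,2}(B_\rho)}.\label{global}
\end{align}
These are the energy estimate and the interior and global $W^{k,2}$ estimates \cite{Nirenberg,Ebenfeld}, followed by Sobolev's embedding.

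\subsubsection*{Campanato's criterion}
Let $0<\beta\le1$ and $g\in L^1_{loc}$. If $\fint_{B(x_0,r)}|g-(g)_{x_0,r}|\,dx\le Cr^\beta$ for all $x_0$ in an open set and all $0<r\le R$, then $g$ is locally of class $C^{0,\beta}$ in that set \cite{Campanato}.

\subsection{Quasiconvexity without large gradients}

\begin{Lem}\label{lem:trunc}
Let $q\in[\gamma_1,\gamma_2]$ and $\Lambda\ge1$. Let $H:\bR^{\cN}\to\bR$ be locally Lipschitz with $H(0)=0$, and assume that
\begin{enumerate}[\rm(a)]
\item $|DH(z)|\le\Lambda E_q(z)/|z|$ for almost every $z$;
\item $H(z)\ge0$ for $|z|\ge\Lambda$;
\item $\int H(D^m\psi)\,dx\ge0$ for all $\psi\in C_c^\infty(\bR^n;\bR^N)$.
\end{enumerate}
Then for every $\sigma>0$ there is $K=K(n,N,m,\gamma_1,\gamma_2,\Lambda,\sigma)>\Lambda$ such that
\begin{equation*}
 \int_{\{|D^m\phi|\le K\}}H(D^m\phi)\,dx\ge-\sigma\int E_q(D^m\phi)\,dx
\end{equation*}
for all compactly supported $\phi\in W^{m,1}(\bR^n;\bR^N)$ with $D^m\phi\in L^q$.
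\hfill$\blacksquare$
\end{Lem}

\begin{proof}
By (a), $|H(z+y)-H(z)|\le\Lambda|y|\,E_q(|z|+|y|)/(|z|+|y|)$. Distinguishing whether or not $|y|$ is below a small multiple of $|z|$, we get for every $\sigma>0$
\begin{equation}\label{lip}
 |H(z+y)-H(z)|\le\tfrac\sigma2E_q(z)+c_\sigma E_q(y),
\end{equation}
where $c_\sigma$ also depends on $\Lambda$. In particular, $g\mapsto\int H(g)\,dx$ is continuous on $L^2\cap L^q$.

Let $\Pi$ be the multiplier whose symbol at $\omega\ne0$ is the orthogonal projection of $\bR^{\cN}$ onto $\{v\otimes\omega^{\otimes m}:v\in\bR^N\}$. It is bounded on $L^r$ for $1<r<\infty$, and it preserves real fields because the symbol is real and even. We have $\Pi D^m\phi=D^m\phi$, first for smooth $\phi$ and then by mollification. If $\hat g\in C_c^\infty(\bR^n\setminus\{0\})$, then $\Pi g=D^m\psi$ for a Schwartz function $\psi$, to which (c) extends by cutting off. Such $g$ are dense in $L^2\cap L^q$. Hence
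\begin{equation}\label{Pi}
 \int H(\Pi g)\,dx\ge0\qquad\text{for all }g\in L^2\cap L^q(\bR^n;\bR^{\cN}).
\end{equation}

Put $\zeta=D^m\phi$, $s=\min\{2,\frac{1+\gamma_1}2\}$ and $t=\gamma_2+1$. For $k\ge1$ split $\zeta=g+b$ with $g=\zeta\one_{\{|\zeta|\le k\}}$. Since $\Pi\zeta=\zeta$,
\begin{equation*}
 y:=\Pi g-g=b-\Pi b .
\end{equation*}
We have $E_q(y)\le k^{q-s}|y|^s$ where $|y|\le k$, and $E_q(y)\le k^{q-t}|y|^t$ elsewhere. Estimating $y$ in $L^s$ by $b$ and in $L^t$ by $g$, we find
\begin{equation*}
 \int E_q(y)\,dx\le c\,J(k),\qquad
 J(k):=k^{q-s}\int_{\{|\zeta|>k\}}|\zeta|^s\,dx+k^{q-t}\int_{\{|\zeta|\le k\}}|\zeta|^t\,dx .
\end{equation*}
As $s<q<t$ and $t>2$, Fubini's theorem gives
\begin{equation*}
 \int_1^\infty J(k)\,\frac{dk}k\le\Big(\frac1{q-s}+\frac1{t-q}\Big)\int E_q(\zeta)\,dx .
\end{equation*}
So for any $K>\Lambda$ there is a $k\in[\Lambda,K]$ with $J(k)\le c\,(\log(K/\Lambda))^{-1}\int E_q(\zeta)\,dx$. For this $k$, (b) and \eqref{lip} yield
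\begin{equation*}
 \int_{\{|\zeta|\le K\}}H(\zeta)\,dx\ge\int H(g)\,dx
 \ge\int H(\Pi g)\,dx-\Big(\frac\sigma2+\frac{c_\sigma}{\log(K/\Lambda)}\Big)\int E_q(\zeta)\,dx .
\end{equation*}
Now use \eqref{Pi} and take $K$ large.
\end{proof}

\subsection{Construction of the test function}

\begin{Lem}\label{lem:comp}
Let $\cA$ be $\Lambda$--elliptic and $0<\eps\le\frac18$. There is $\lambda_0=\lambda_0(n,N,m,\gamma_1,\gamma_2,\Lambda,\eps)\in(0,1]$ with the following property. Suppose that $B(x_0,R)\subset O$, $w\in W^{m,1}(B(x_0,R);\bR^N)$ and
\begin{equation*}
 \fint_{B(x_0,R)}E(D^mw)\,dx\le\lambda^2,\qquad0<\lambda\le\lambda_0 .
\end{equation*}
Then on some ball $B=B(x_0,\rho)$ with $\frac12R\le\rho\le\frac34R$ we can write
\begin{equation*}
 D^mw=a+e+D^m\phi,\qquad\phi\in W^{m,1}_0(B;\bR^N),
\end{equation*}
where $a$ is smooth and, with $c=c(\Lambda)$ independent of $\eps$,
\begin{enumerate}[\rm(i)]
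\item $|a|\le\eps$ on $B$, \ $\fint_B|a|^2\,dx\le c\lambda^2$, \ and \ $|a|+R|Da|\le c\lambda$ on $B(x_0,R/4)$;
\item $\int_B\cA(a,D^m\phi)\,dx=0$;
\item $\fint_BE(e)\,dx\le c\,\eps\lambda^2$.\hfill$\blacksquare$
\end{enumerate}
\end{Lem}

\begin{proof}
Only the bounds \eqref{local} on $p$ will be used, so we may rescale to $B(x_0,R)=B_1$. Write $Z=D^mw=Z'+Z''$ with $Z'=Z\one_{\{|Z|\le1\}}$. Then $\|Z'\|_{L^2}\le c\lambda$ and $\|Z''\|_{L^1}\le c\lambda^2$. By averaging over $\rho\in[\frac12,\frac34]$ we find a radius for which
\begin{equation}\label{slice}
 \int_SE(Z)\,dx\le c\,\eps\lambda^2,\qquad S:=B_{\rho+\eps}\setminus B_{\rho-2\eps}.
\end{equation}

Fix $\psi\in C_c^\infty(B_{1/2})$ such that $\int\psi P\,dx=P(0)$ for all polynomials $P$ of degree less than $m$. A bump function times a suitable polynomial will do. Let $w_\eps=\psi_\eps*w$, where $\psi_\eps=\eps^{-n}\psi(\cdot/\eps)$, and let $h\in w_\eps+W_0^{m,2}(B_\rho;\bR^N)$ solve \eqref{dirichlet}. Take $\eta\in C_c^\infty(B_\rho)$ with $\eta=1$ on $B_{\rho-\eps}$ and $|D^k\eta|\le c\eps^{-k}$ for $0\le k\le m$. Define
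\begin{equation*}
 a=D^mh,\qquad e=D^m\big[(1-\eta)(w-w_\eps)\big],\qquad\phi=\eta(w-w_\eps)+(w_\eps-h).
\end{equation*}
Then $Z=a+e+D^m\phi$ on $B=B_\rho$, and $\phi\in W_0^{m,1}(B;\bR^N)$.

\smallskip\noindent
{\bf Estimate for \boldmath$a$\unboldmath}:
From $D^mw_\eps=\psi_\eps*Z'+\psi_\eps*Z''$ we get
\begin{equation*}
 \|D^mw_\eps\|_{L^2(B)}\le c\lambda+c_\eps\lambda^2,\qquad\|D^mw_\eps\|_{W^{m+n,2}(B)}\le c_\eps\lambda .
\end{equation*}
For small $\lambda_0$, (i) follows from \eqref{interior} and \eqref{global}. Since $a$ is bounded, \eqref{dirichlet} extends to test functions in $W_0^{m,1}$, which gives (ii).

\smallskip\noindent
{\bf Estimate for \boldmath$e$\unboldmath}:
Consider the probability density $\kappa=\int_0^1|B_t|^{-1}\one_{B_t}\,dt$ on $B_1$, and let $\kappa_\eps=\eps^{-n}\kappa(\cdot/\eps)$. Define $r$ by $1-\frac1r=\frac1{\gamma_1}-\frac1{\gamma_2}$. By \eqref{local}, $\|\kappa\|_{L^r}\le\int_0^1|B_t|^{1/r-1}\,dt<\infty$. Thus, by Young's inequality, convolution with $\kappa_\eps$ is bounded from $L^{\gamma_1}$ to $L^{\gamma_2}$. We claim that almost everywhere in $B$
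\begin{equation}\label{moll}
 |D^k(w-w_\eps)|\le c\,\eps^{m-k}\big(|Z|+\kappa_\eps*|Z|\big),\qquad0\le k\le m .
\end{equation}
For $k=m$ this holds because $|\psi|\le c\kappa$. For $k<m$ and smooth $w$, expand $y\mapsto D^kw(x-y)$ at $y=0$ to order $m-k-1$ and integrate against $\psi_\eps(y)$. The Taylor polynomial contributes $D^kw(x)$. The remainder contributes at most
\begin{equation*}
 c\,\eps^{m-k}\int_0^1\fint_{B_\eps}|Z(x-ty)|\,dy\,dt=c\,\eps^{m-k}(\kappa_\eps*|Z|)(x).
\end{equation*}
Approximation in $W^{m,1}$ gives \eqref{moll} for general $w$.

Now $e$ vanishes on $B_{\rho-\eps}$, and on the rest of $B$ only the values of $Z$ in $S$ enter \eqref{moll}. With $g=|Z'|\one_S$ and $b=|Z''|\one_S$, the Leibniz rule therefore gives
\begin{equation*}
 |e|\le c\,\big(|Z|\one_S+\kappa_\eps*g+\kappa_\eps*b\big).
\end{equation*}
Since $0\le\kappa_\eps*g\le1$ and $E(z)\le|z|+|z|^{\gamma_2}$, we conclude from \eqref{slice} that
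\begin{align*}
 \int_BE(e)\,dx&\le c\int_SE(Z)\,dx+c\|g\|_{L^2}^2+c\|b\|_{L^1}+c_\eps\|b\|_{L^{\gamma_1}}^{\gamma_2}\\
 &\le c\,\eps\lambda^2+c_\eps\lambda^{2\gamma_2/\gamma_1}.
\end{align*}
As $\gamma_2>\gamma_1$, this proves (iii) for small $\lambda_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a ball $O$ as in \eqref{local} and a number $M>1$. From now on, constants may also depend on $f$, $O$ and $M$.

\subsection{Freezing}
The next lemma concerns the integrand alone.

\begin{Lem}\label{lem:freeze}
There are constants $\Lambda$ and $c$, and for each $\theta\in(0,\frac18]$ a number $\eps\in(0,\theta]$, such that the following holds whenever $\bar x\in\overline O$ and $|\bar\xi|,|A|\le M$. The form $\cA=D_z^2f(\bar x,\bar\xi,A)$ is $\Lambda$--elliptic, and there is a Borel function $\Gamma:\bR^{\cN}\to\bR$ with $\Gamma(0)=0$ and these two properties:
\begin{enumerate}[\rm(1)]
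\item $\int\Gamma(D^m\phi)\,dx\ge0$ for all compactly supported $\phi\in W^{m,1}(\bR^n;\bR^N)$ with $D^m\phi\in L^{p(\bar x)}$.
\item Let $x\in\overline O$ with $p(x)\ge p(\bar x)$, let $\xi,\xi'\in\bR^{\cM}$, and let $a,e,\zeta\in\bR^{\cN}$ with $|a|\le\eps$. Then
\begin{multline}\label{pointwise}
 f(x,\xi,A+a+e+\zeta)-f(x,\xi',A+a+e)\\
 \ge\Gamma(\zeta)+\cA(a,\zeta)+c^{-1}E(\zeta)-c\,\big(\theta|a|^2+E(e)+d^\alpha\big),
\end{multline}
where $d=|x-\bar x|+|\xi-\bar\xi|+|\xi'-\bar\xi|$.\hfill$\blacksquare$
\end{enumerate}
\end{Lem}

\begin{proof}
Put $q=p(\bar x)$, $F=f(\bar x,\bar\xi,\cdot)$ and $G(z)=F(A+z)-F(A)-DF(A)z$.

\smallskip\noindent
{\bf Step 1: Standard consequences of quasiconvexity.}
Replacing $\phi$ by $t\phi$ in \eqref{qc} and letting $t\to0$, we get
\begin{equation*}
 \int D^2F(z)(D^m\phi,D^m\phi)\,dy\ge\frac2L(\mu^2+|z|^2)^{\frac{q-2}2}\int|D^m\phi|^2\,dy .
\end{equation*}
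As $D_z^2f$ is bounded on compact sets, $\cA$ is $\Lambda$--elliptic for a uniform $\Lambda$. Inserting $\phi(y)=j^{-m}\eta(y)\cos(j\,\omega\cdot y)\,v$ with a cut--off function $\eta$ and letting $j\to\infty$, we also see that $F$ is convex in each direction $v\otimes\omega^{\otimes m}$. The derivative of $F$ at $z$ in such a direction lies between the two difference quotients with step length $1+|z|$. These directions span $\bR^{\cN}$, so \eqref{growth} gives $|DF(z)|\le c(1+|z|)^{q-1}$. Using the bound on $D^2F$ when $|z|\le1$, we obtain
\begin{equation}\label{DG}
 |DG(z)|\le c\,E_q(z)/|z| .
\end{equation}

\smallskip\noindent
{\bf Step 2: Definition of \boldmath$\Gamma$\unboldmath.}
For $|a|\le1$ let
\begin{equation*}
 \Delta=f(x,\xi,A+a+e+\zeta)-f(x,\xi',A+a+e)-DF(A)\zeta-\cA(a,\zeta).
\end{equation*}
There are uniform constants $\nu>0$ and $c_1$ such that
\begin{gather}
 \Delta\ge3\nu|\zeta|^{p(x)}-c_1(1+E(e)),\label{crude}\\
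 \int G(D^m\psi)\,dy\ge2\nu\int E_q(D^m\psi)\,dy\qquad\text{for }\psi\in C_c^\infty(\bR^n;\bR^N).\label{qcG}
\end{gather}
Indeed, \eqref{crude} follows from \eqref{growth}, with Young's inequality for the two terms linear in $\zeta$. Inequality \eqref{qcG} follows from \eqref{qc}, because $\mu>0$, $|A|\le M$ and $\int D^m\psi\,dy=0$.

Taking $x=\bar x$, $\xi=\xi'=\bar\xi$ and $a=e=0$ in \eqref{crude} gives $G(\zeta)\ge3\nu|\zeta|^q-c_1$. Together with \eqref{DG} and \eqref{qcG}, this shows that $H=G-2\nu E_q$ satisfies the hypotheses of Lemma \ref{lem:trunc}, after enlarging $\Lambda$ so that in particular $\Lambda\ge c_1/\nu$. Let $K$ be the level given by that lemma for $\sigma=\nu$, and set
\begin{equation*}
 \Gamma(z)=DF(A)z+\begin{cases}G(z)-\nu E_q(z)&\text{if }|z|\le K,\\ \nu|z|^q&\text{if }|z|>K.\end{cases}
\end{equation*}
Thus $\Gamma(z)=DF(A)z+H(z)\one_{\{|z|\le K\}}+\nu E_q(z)$, and (1) is the conclusion of Lemma \ref{lem:trunc}. Note that $K$ does not depend on $\theta$.

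\smallskip\noindent
{\bf Step 3: The pointwise inequality.}
If $|\zeta|>K$, then $\nu|\zeta|^{p(x)}\ge c_1$ and $|\zeta|^{p(x)}\ge|\zeta|^q$. Hence \eqref{crude} gives $\Delta\ge\nu|\zeta|^q+\nu E(\zeta)-c_1E(e)$, which implies \eqref{pointwise}.

If $|\zeta|\le K$, then $E(\zeta)\le K^{\gamma_2}E_q(\zeta)$, so it suffices to prove
\begin{equation}\label{goal}
 \Delta\ge G(\zeta)-\tfrac\nu2E_q(\zeta)-c\,\big(\theta|a|^2+E(e)+d^\alpha\big).
\end{equation}
For $|e|>1$ this again follows from \eqref{crude}, since $G(\zeta)\le c$ and $E(e)\ge1$.

There remains the case $|\zeta|\le K$, $|e|\le1$. Here the last arguments of $f$ in $\Delta$ are bounded by $M+K+2$. By \eqref{hoelder} and $G(0)=0$,
\begin{equation}\label{taylor}
\begin{aligned}
 \Delta+c\,d^\alpha&\ge G(a+e+\zeta)-G(a+e)-\cA(a,\zeta)\\
 &=G(\zeta)+(\cB-\cA)(a,\zeta)+\cB(e,\zeta),
\end{aligned}
\end{equation}
where $\cB=\int_0^1\!\int_0^1D^2F(A+s(a+e)+t\zeta)\,ds\,dt$. Since $D_z^2f$ is bounded and uniformly continuous on compact sets,
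\begin{equation*}
 |\cB|\le c,\qquad|\cB-\cA|\le\theta+c_\theta(|a|+|e|+|\zeta|).
\end{equation*}
Choose $\eps\le\theta$ with $c_\theta\eps\le\min\{\theta,\frac\nu{4K}\}$. For $|a|\le\eps$, the sum of the last two terms in \eqref{taylor} is then bounded in modulus by
\begin{equation*}
 \Big(2\theta|a|+c|e|+\frac\nu{4K}|\zeta|\Big)|\zeta|\le\frac\nu{2K}|\zeta|^2+c\,\big(\theta|a|^2+|e|^2\big).
\end{equation*}
As $|\zeta|^2\le KE_q(\zeta)$ and $|e|^2=E(e)$, this proves \eqref{goal}.
\end{proof}

\subsection{Excess--Decay estimate}
For the minimizer $u$ and $A\in\bR^{\cN}$ we define
\begin{equation*}
 \Phi(x_0,R,A)=\fint_{B(x_0,R)}E(D^mu-A)\,dx,\qquad
 \Psi(x_0,R,A)=|A|+\fint_{B(x_0,R)}|\delta u|\,dx .
\end{equation*}

\begin{Lem}[Excess decay]\label{lem:decay}
There are constants $\tau\in(0,\frac14]$, $\lambda_0\in(0,1]$ and $c_*$ with the following property. If $B(x_0,R)\subset O$, $0<\lambda\le\lambda_0$ and
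\begin{equation}\label{small}
 \Psi(x_0,R,A)\le M,\qquad\Phi(x_0,R,A)\le\lambda^2,\qquad R^\alpha\le\tau^{n+2}\lambda^2,
\end{equation}
then there is $A'\in\bR^{\cN}$ with
\begin{equation*}
 \Phi(x_0,\tau R,A')\le\tau\lambda^2,\qquad\Psi(x_0,\tau R,A')\le\Psi(x_0,R,A)+c_*\lambda .
\end{equation*}
\hfill$\blacksquare$
\end{Lem}

\begin{proof}
The number $\tau$ is fixed at the end, and no constant $c$ below depends on it. Let $\theta=\tau^{n+2}$. Take $\eps\le\theta$ from Lemma \ref{lem:freeze}, and then $\lambda_0$ from Lemma \ref{lem:comp}.

Let $\bar x$ be a minimum point of $p$ on $\overline{B(x_0,R)}$, let $\bar\xi=(\delta u)_{x_0,R}$, and let $\cA$ and $\Gamma$ be as in Lemma \ref{lem:freeze}. Apply Lemma \ref{lem:comp} to $w=u-P$, where $P$ is a polynomial with $D^mP=A$. This gives
\begin{equation*}
 D^mu=A+a+e+D^m\phi\qquad\text{on }B=B(x_0,\rho).
\end{equation*}
By (i) and (iii), $\fint_BE(D^m\phi)\,dx\le c\lambda^2$. So $\phi$, extended by zero, is admissible in \eqref{min} and in Lemma \ref{lem:freeze}\,(1). Since $R\le1$, Poincar\'e's inequality and \eqref{L1} give
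\begin{equation}\label{lower}
\begin{aligned}
 \fint_{B(x_0,R)}|\delta u-\bar\xi|\,dx&\le cR\fint_{B(x_0,R)}\big(|\delta u|+|D^mu|\big)\,dx\le cR,\\
 \fint_B|\delta\phi|\,dx&\le cR\fint_B|D^m\phi|\,dx\le cR .
\end{aligned}
\end{equation}

Now average \eqref{pointwise} over $B$, with $\xi=\delta u$, $\xi'=\delta u-\delta\phi$ and $\zeta=D^m\phi$. The left hand side has nonpositive mean by \eqref{min}. The mean of $\Gamma(D^m\phi)$ is nonnegative, and that of $\cA(a,D^m\phi)$ is zero by (ii). By \eqref{lower} and Jensen's inequality, the mean of $d^\alpha$ is at most $cR^\alpha$. Therefore
\begin{equation*}
 \fint_BE(D^m\phi)\,dx\le c\,\big(\theta\lambda^2+\eps\lambda^2+R^\alpha\big)\le c\,\theta\lambda^2 .
\end{equation*}

Set $A'=A+a(x_0)$. On $B(x_0,\tau R)$ we have $|a-a(x_0)|\le\min\{1,c\tau\lambda\}$ by (i). Hence
\begin{equation*}
 \Phi(x_0,\tau R,A')\le c\,\tau^2\lambda^2+c\,\tau^{-n}\fint_B\big(E(e)+E(D^m\phi)\big)\,dx\le c_2\tau^2\lambda^2,
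\end{equation*}
and we fix $\tau=\min\{\frac14,c_2^{-1}\}$. Finally $|A'|\le|A|+c\lambda$, and by \eqref{lower} and \eqref{small}
\begin{equation*}
 \fint_{B(x_0,\tau R)}|\delta u|\,dx\le|\bar\xi|+c\,\tau^{-n}R\le\fint_{B(x_0,R)}|\delta u|\,dx+c\lambda .\qedhere
\end{equation*}
\end{proof}

\subsection{Iteration of the excess decay estimate}
Fix $\lambda\in(0,\lambda_0]$ with $c_*\lambda\le1-\tau^{\alpha/2}$.

\begin{Lem}[Iteration]\label{lem:iter}
Suppose that $B(x_0,R)\subset O$, that \eqref{small} holds, and that $\Psi(x_0,R,A)\le M-1$. Then
\begin{equation*}
 \fint_{B(x_0,r)}|D^mu-(D^mu)_{x_0,r}|\,dx\le c\,(r/R)^{\alpha/2}\qquad\text{for }0<r\le R .
\end{equation*}
\hfill$\blacksquare$
\end{Lem}

\begin{proof}
Let $R_j=\tau^jR$ and $\lambda_j=\tau^{j\alpha/2}\lambda$. Then $R_j^\alpha\le\tau^{n+2}\lambda_j^2$ and $\tau\lambda_j^2\le\lambda_{j+1}^2$. Starting from $A_0=A$, Lemma \ref{lem:decay} inductively produces $A_j$ with
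\begin{equation*}
 \Phi(x_0,R_j,A_j)\le\lambda_j^2,\qquad\Psi(x_0,R_j,A_j)\le M-1+c_*\sum_{i<j}\lambda_i\le M .
\end{equation*}
For $R_{j+1}<r\le R_j$, \eqref{L1} now gives
\begin{equation*}
 \fint_{B(x_0,r)}|D^mu-(D^mu)_{x_0,r}|\,dx\le2\tau^{-n}\fint_{B(x_0,R_j)}|D^mu-A_j|\,dx\le4\tau^{-n}\lambda_j,
\end{equation*}
and $\lambda_j\le(r/(\tau R))^{\alpha/2}$.
\end{proof}

\subsection{Construction of the regular set and conclusion}
Let $\Omega_0$ be the set of points in a neighbourhood of which $D^mu$ is of class $C^{0,\alpha/2}$. This set is open. Almost every $x_*\in\Omega$ is a Lebesgue point of $|\delta u|$ and of each of the countably many locally integrable functions
\begin{equation*}
 x\mapsto E_{p(x)}(D^mu(x)-A),\qquad A\in\mathbb Q^{\cN}.
\end{equation*}
We show that every such point lies in $\Omega_0$.

Choose $O\ni x_*$ as in \eqref{local} and $M>|\delta u(x_*)|+|D^mu(x_*)|+2$. These determine $\tau$ and $\lambda$. Take $A\in\mathbb Q^{\cN}$ with $|D^mu(x_*)-A|<\lambda$. For a sufficiently small $R$ we have $B(x_*,2R)\subset O$ and
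\begin{equation*}
 \Psi(x_*,R,A)<M-1,\qquad\Phi(x_*,R,A)<\lambda^2,\qquad R^\alpha\le\tau^{n+2}\lambda^2 .
\end{equation*}
For fixed $R$ and $A$, both $\Phi$ and $\Psi$ are continuous functions of the centre. So Lemma \ref{lem:iter} applies at every $x_0$ near $x_*$, and Campanato's criterion gives $x_*\in\Omega_0$. This proves Theorem \ref{main}.\qed

\begin{remark}[on the $C^2$ hypothesis]
The following example is not needed for the proof. It shows that smoothness of each $f(x,\cdot)$, with no uniformity in $x$, is not enough, even for $m=1$ and $p\equiv2$.

By \cite{SY}, for $n=3$ and $N=5$ there are a smooth uniformly convex integrand $g$ and a nonlinear one--homogeneous map $U$, smooth away from $0$, with $\dv Dg(DU)=0$. Since $DU$ is bounded, we may assume that $g(z)=|z|^2+b(z)$ with $b\in C_c^\infty$. To arrange this, cut $g$ off far out, multiply it by a small constant, and add a smooth convex function that is constant on a ball containing the range of $DU$ and equals $|z|^2$ wherever the cut--off differs from $1$.

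Take $\chi\in C_c^\infty(B_1;[0,1])$ equal to $1$ near $0$, and let $U_0=\chi U$. The divergence of $2DU_0+\chi\,Db(DU_0)$ is smooth, compactly supported and of integral zero. It therefore equals $\dv T$ for some $T\in C_c^\infty(B_1;\bR^{Nn})$. Choose disjoint balls $B(x_j,r_j)\subset\Omega$ with $r_j\le1$ whose centres accumulate at every point of a nowhere dense compact set $C\subset\Omega$ of positive measure. With $y_j=(x-x_j)/r_j$ and a large constant $c_0$, put
\begin{equation*}
 u(x)=\sum_jr_j^2U_0(y_j),\qquad
 f(x,z)=c_0+|z|^2+\sum_j\big[r_j^2\chi(y_j)\,b(z/r_j)-r_jT(y_j)\cdot z\big].
\end{equation*}
Then $f$ is smooth and uniformly convex in $z$, has quadratic growth, and satisfies $|f(x,z)-f(x',z)|\le c|x-x'|(1+|z|)$. The Lipschitz map $u$ solves $\dv D_zf(x,Du)=0$, so it is a minimizer. But $Du$ is discontinuous at every $x_j$. Hence any open set on which $Du$ is continuous is disjoint from $C$.
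\hfill$\blacksquare$
\end{remark}

\end{document}
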